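\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{{\rm in}}
\newcommand{\fr}{{\rm fr}}
\newcommand{\df}{{\rm df}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

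\title[Bounded perturbations for the kinetic FPUT equation]{The Inhomogeneous Kinetic FPUT Equation under Arbitrary Small Bounded Perturbations of Rayleigh-Jeans Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonsingular Rayleigh-Jeans equilibria of the spatially inhomogeneous kinetic FPUT-$\beta$ equation are globally stable in $L^\infty$. The initial perturbation only has to be small and bounded. In contrast with the recent theorem of Menegaki and Xiang, it need not be orthogonal to the collision kernel, decay or be continuous in space, or vanish at the momentum edges. The solution approaches a slowly varying local equilibrium at the rate $t^{-1/2}$. Integrable perturbations decay at the optimal rate $t^{-1/2}$ in a weighted $L^\infty$ norm, and are asymptotic in $L^1$ to the sum of a heat kernel and an $8/5$-stable density. The proof combines dyadic estimates for the two macroscopic modes with a Liouville theorem for the linearised equation.
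\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the phonon Boltzmann equation of the Fermi-Pasta-Ulam-Tsingou-$\beta$ (FPUT-$\beta$) chain on the line. We show that every sufficiently small bounded perturbation of a nonsingular Rayleigh-Jeans equilibrium generates a global solution which stays small, and we determine its long-time behaviour. Global stability was previously known only for perturbations which carry no mass and no energy at almost every spatial point \cite{MX}.

The FPUT-$\beta$ chain is a lattice of oscillators coupled by a quadratic plus quartic potential. When the anharmonicity is weak, its normal modes are expected to exchange energy through four-wave resonances, and their distribution to obey a kinetic equation; see the review \cite{GLMrev}. The basic questions about heat transport in the chain concern a localised excess of energy, or two half-lines at different temperatures. Both situations require perturbations with a nonzero macroscopic part, and the second requires perturbations which do not decay at infinity.

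\subsection{The equation and the perturbation}

Let $I=(0,2\pi)$, $\omega(p)=\sin(p/2)$ and $v=\omega'$. The equation is
\begin{equation}\label{eq:model}
 \cT F:=\partial_tF+v(p)\partial_xF=\cC[F],\qquad (t,x,p)\in\R_+\times\R\times I.
\end{equation}
We write $\phi_j=\phi(p_j)$ and $\cD\phi=\phi_0+\phi_1-\phi_2-\phi_3$. As in \cite{LS,GLM,MX}, the collision operator is the cubic map
\begin{equation}\label{eq:C}
 \cC[F](p_0)=\int_I\sigma\,F_0F_1F_2F_3\,\cD(1/F)\,dp_2,\qquad
 \sigma=\frac{\omega_0\omega_1\omega_2\omega_3}{\sqrt{F_+}},
\end{equation}
where $F_+=(\cos\frac{p_0}2+\cos\frac{p_2}2)^2+4\omega_0\omega_2$ and, modulo $2\pi$,
\begin{equation}\label{eq:param}
 p_1=\frac{p_2-p_0}2+2\arcsin\Big(\tan\frac{|p_2-p_0|}4\cos\frac{p_2+p_0}4\Big),\qquad p_3=p_0+p_1-p_2.
\end{equation}
These quadruples are resonant: $\cD\omega=0$. We fix a nonsingular Rayleigh-Jeans (RJ) equilibrium and write
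\[
 \ff=(\gamma+\beta\omega)^{-1},\quad\beta,\gamma>0,\qquad F=\ff(1+g),\qquad g(0)=g_\ini.
\]
The linearised collision operator $L$ has kernel $\operatorname{span}\{\ff,\omega\ff\}$. Its collision frequency
\[
 a(p_0)=\ff_0^{-1}\int_I\sigma\,\ff_1\ff_2\ff_3\,dp_2\sim\omega_0^{5/3}
\]
vanishes at the edges $p=0,2\pi$. A \emph{mild solution} is a function which is bounded on bounded time intervals and satisfies \eqref{eq:model} integrated along the characteristics of $\cT$.

\subsection{Main results}

Call a seminorm on functions of $x$ \emph{admissible} if it has the form
\[
 \|f\|_X=\sup_{\rho\in\Psi}\int_\R|f|\,d\rho
\]
for a translation invariant family $\Psi$ of finite positive measures. The supremum norm, the $L^q$ norms and $\sup_xR^{-1}\int_x^{x+R}|f|$ are admissible. We set $\|f\|_{L^\infty_pX}=\sup_p\|f(\cdot,p)\|_X$, $\nabla_yf=f(\cdot+y)-f$ and $\jp t=1+|t|$.

\begin{theorem}[Nonlinear stability]\label{thm:main}
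There exist $\eps_0,C>0$, depending only on $\beta,\gamma$, such that if $\|g_\ini\|_{L^\infty_{x,p}}\le\eps_0$, then \eqref{eq:model} has a unique global mild solution, and
\[
 \sup_{t\ge0}\|g(t)\|_{L^\infty_{x,p}}\le C\|g_\ini\|_{L^\infty_{x,p}}.
\]
Moreover, there is a local equilibrium $M=\big(\gamma+\tilde\gamma(t,x)+(\beta+\tilde\beta(t,x))\omega\big)^{-1}$ such that, for every admissible $X$, every $t\ge0$ and every $y\in\R$,
\begin{align*}
 \|g(t)\|_{L^\infty_pX}+\jp t^{1/2}\|\omega^{4/3}(F-M)(t)\|_{L^\infty_pX}&\le C\|g_\ini\|_{L^\infty_pX},\\
 \jp y^{-4/5}\|\nabla_y\tilde\gamma(t)\|_X+\jp y^{-1}\|\nabla_y\tilde\beta(t)\|_X&\le C\jp t^{-1/2}\|g_\ini\|_{L^\infty_pX}.
\end{align*}
\end{theorem}

No smallness is required in $X$, and the theorem applies to step-like and periodic data. Under an assumption on the data at spatial infinity, the solution converges to a global equilibrium.

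\begin{theorem}[Convergence to equilibrium]\label{thm:decay}
Let $F$ be the solution of Theorem \ref{thm:main} and let $\alpha>0$.
\begin{itemize}
\item[(i)] If $\sup_p|g_\ini(x,p)|\to0$ as $|x|\to\infty$, then $\|\omega^\alpha g(t)\|_{L^\infty_{x,p}}\to0$. If $g_\ini$ is periodic in $x$, then $\|\omega^\alpha(F(t)-\ff_\infty)\|_{L^\infty_{x,p}}\to0$, where $\ff_\infty$ is the RJ equilibrium near $\ff$ with the same mean mass and energy as $F_\ini$.
\item[(ii)] For $1\le q<\infty$ and $\nu\ge0$,
\[
 \|\omega^\alpha g(t)\|_{L^\infty_{x,p}}\lesssim_{\alpha,\nu,q}
 \jp t^{-\min\{\frac1{2q},\,\frac35(\alpha+\nu)\}}
 \big(\|\omega^{-\nu}g_\ini\|_{L^\infty_{x,p}}+\|g_\ini\|_{L^\infty_pL^q_x}\big).
\]
\end{itemize}
\end{theorem}

To describe the asymptotic profile, define
\begin{equation}\label{eq:basis}
 b=\frac{\int\omega\ff^2dp}{\int\omega^2\ff^2dp},\qquad
 \phi_\fr=\gamma^2(1-b\omega)\ff^2,\qquad
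 \phi_\df=\frac{\omega\ff^2}{\int\omega^2\ff^2dp},\qquad
 m_0=\int(1-b\omega)\phi_\fr\,dp>0.
\end{equation}
Let $\Gamma_\fr(t,\cdot)$ and $\Gamma_\df(t,\cdot)$ be the probability densities with Fourier transforms $e^{-c_\fr t|\xi|^{8/5}}$ and $e^{-c_\df t\xi^2}$. The constants $c_\fr,c_\df>0$ are given in \eqref{eq:constants}; they are the coefficients of the two eigenvalues found in \cite[Theorem 1]{MX}.

\begin{theorem}[Asymptotic profile]\label{thm:profile}
Let $F$ be the solution of Theorem \ref{thm:main}, with $g_\ini\in L^\infty_pL^1_x$. Set
\[
 \mathsf m=m_0^{-1}\iint(1-b\omega)(F_\ini-\ff)\,dx\,dp,\qquad
 \mathsf e=\iint\omega(F_\ini-\ff)\,dx\,dp.
\]
Then
\[
 \lim_{t\to\infty}\big\|F(t)-\ff-\mathsf m\,\Gamma_\fr(t)\phi_\fr-\mathsf e\,\Gamma_\df(t)\phi_\df\big\|_{L^1_{x,p}}=0.
\]
\end{theorem}

In particular, integrable perturbations satisfy $\|\omega^{5/6}g(t)\|_{L^\infty_{x,p}}\lesssim t^{-1/2}$. Both the rate and the weight are optimal; see Remark \ref{rem:sharp}.

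\subsection{Difficulties and strategy of the proof}

There are three difficulties. First, a bounded perturbation need not decay, and the nonlinearity is then critical for the scaling of the macroscopic equations: a direct Duhamel estimate loses a factor $\log t$. Second, the two macroscopic modes live on different scales, $|x|\sim t^{5/8}$ and $|x|\sim t^{1/2}$, and they are coupled nonlinearly. Third, the equation does not regularise in $x$, and phonons with $a(p)t\ll1$ keep the roughness of the data.

We split $1/F$ into a local equilibrium and a remainder $z$, and propagate the bound $|z|\lesssim\eps t^{-1/2}a^{-4/5}$. The weight is chosen so that the mean free path $1/a=t^{5/8}$ is exactly where this bound stops improving on $|z|\lesssim\eps$.

\smallskip\noindent
\textbf{(i) The macroscopic modes.} Following two characteristics with opposite velocities, we see that $z$ controls the increments of the local equilibrium. We parametrise this equilibrium by its edge value $\Theta$ and its energy $E$. Then $\Theta$ solves a perturbed fractional heat equation, and $E$ a perturbed heat equation. For $\Theta$ we only need a H\"older estimate of order $4/5$, which involves no logarithm. For $E$ we need a Lipschitz estimate, and we remove the logarithm by freezing the equilibrium at the point under study. This improves the bounds on the increments at all large scales.

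\smallskip\noindent
\textbf{(ii) The microscopic component.} The improved increments imply an improved bound on $z$. Near the edges this follows from Duhamel's formula. In the bulk it follows by compactness from a Liouville theorem: an ancient solution of the linearised equation with sublinear growth is a constant equilibrium.

\subsection{Relation to previous results}

Lukkarinen and Spohn \cite{LS} analysed the linearised collision operator and classified its invariants. Germain, La and Menegaki \cite{GLM} proved the stability of nonsingular RJ equilibria for the homogeneous equation, for perturbations bounded by a small multiple of $\omega^{1/2}$. Xiang \cite{Xiang} obtained long-time existence near vacuum for \eqref{eq:model}. Mellet and Merino-Aceituno \cite{MM} derived a fractional diffusion equation from the linearisation at a singular equilibrium ($\gamma=0$).

The closest result is that of Menegaki and Xiang \cite[Theorem 3]{MX}. They prove global existence when $g_\ini(x,\cdot)\perp\ker L$ for almost every $x$ and the spatial Fourier transform satisfies
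\[
 \big\|\|\omega^{-1/2}\widehat g_\ini\|_{L^\infty_p}\big\|_{L^1_\xi\cap L^2_\xi}
 +\|a^{-1/2}\widehat g_\ini\|_{L^\infty_\xi L^2_p}\ll1.
\]
This bound implies the hypothesis of Theorem \ref{thm:main}. They also show that $\omega^{1/6}g$ and $\omega^{1/2}g$ decay in $L^\infty$ like $t^{-2/5}$ and $t^{-3/5+\delta}$. For integrable data with the same edge behaviour, Theorem \ref{thm:decay} gives the first rate without orthogonality. The second rate fails as soon as $\mathsf e\ne0$, and we do not reprove it for orthogonal data. We do not treat large data or singular equilibria.

Several ideas are borrowed. The two scales, the weighted projection and the type of splitting in \eqref{eq:split} come from \cite{MX}. Decomposition around a local equilibrium is used for the Boltzmann equation in \cite{LYY}. The operator $A_p$ of Section \ref{sec:macro} is a form of Mellet's auxiliary function \cite{Mel}, and $\chi_V$ is the usual Chapman-Enskog corrector. Compactness from an iterated Duhamel formula is classical in kinetic theory \cite{Guo}. Regularity by compactness and rigidity follows \cite{AL,Simon}. For quasilinear parabolic systems, global results for small rough data are proved in \cite{KL}.

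\subsection{Notation and organisation of the article}

Constants depend on $\beta,\gamma$ but not on $X$, on the solution or on its time of existence, unless we say otherwise. All functions are Borel and defined everywhere, and $L^\infty$ norms are suprema. This only requires a choice of representative for the data. Even and odd refer to the reflection $p\mapsto2\pi-p$. We write $L^q_a=L^q(I,a\,dp)$ and
\[
 \lambda:=\omega^{-5/3}\ge1,
\]
so that $\lambda\sim1/a$ is the mean free time. We use without comment that, for $r\ge1$,
\[
 \int_{\lambda\le r}\lambda^\nu dp\lesssim r^{\nu-3/5}\quad(\nu>3/5),\qquad
 \int_{\lambda>r}\lambda^\nu dp\lesssim r^{\nu-3/5}\quad(\nu<3/5),
\]
and that, uniformly in $k>0$,
\begin{equation}\label{eq:conv}
 \int_0^tke^{-ck(t-s)}\jp s^{-\nu}ds\lesssim\jp t^{-\nu}\qquad(0\le\nu<1).
\end{equation}

Fix an even Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-1,1]$ and $\widehat\varphi=0$ outside $[-2,2]$. Let $S_r$ be convolution in $x$ with $\varphi_r=r^{-1}\varphi(\cdot/r)$, and let $\Delta_r=S_{r/2}-S_r$ for $r=2,4,8,\dots$. Admissible seminorms are monotone in $|f|$, are translation invariant and satisfy Minkowski's inequality. Hence Bernstein's inequalities hold in $X$, and
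\[
 \|(1-S_r)f\|_X+\|\Delta_rf\|_X\lesssim r^\nu\sup_y\jp y^{-\nu}\|\nabla_yf\|_X\qquad(0<\nu\le1,\ r\ge1).
\]

Section \ref{sec:local} sets up the decomposition. Sections \ref{sec:macro} and \ref{sec:micro} treat the macroscopic and microscopic components. Theorem \ref{thm:main} is proved in Section \ref{sec:stab}, and Theorems \ref{thm:decay} and \ref{thm:profile} in Section \ref{sec:long}. The Appendix contains the kernel estimates.

\section{Local equilibria and their increments}\label{sec:local}

\subsection{The collision kernel}

Set $d\mu=\sigma\,dp_0dp_2$ and
\[
 \cK\phi(p_0)=\int_I\sigma(\phi_1+\phi_2+\phi_3)\,dp_2.
\]
Let $\Pi_a$ be the orthogonal projection of $L^2_a$ onto $\operatorname{span}\{1,\omega\}$. It extends to $L^1_a$. We write $\phi^\parallel=\Pi_a\phi$ and $\phi^\perp=\phi-\phi^\parallel$. We use the following known facts.

\begin{itemize}
\item[(C1)] The measure $\mu$ is invariant under $p_0\leftrightarrow p_1$, under $(p_0,p_1)\leftrightarrow(p_2,p_3)$ and under simultaneous reflection. For fixed $p_0$, $\sigma\,dp_2$ is invariant under $p_2\leftrightarrow p_3$ \cite{LS,GLM}. Thus $\cK$ is symmetric, and
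\[
 \int\phi\,\cC[F]\,dp=\frac14\int F_0F_1F_2F_3\,\cD(1/F)\,\cD\phi\,d\mu.
\]
\item[(C2)] $a\sim\cK1\sim\lambda^{-1}$ \cite[Lemma 2]{GLM}.
\item[(C3)] $\int|\cD\phi|^2d\mu\sim\|\phi^\perp\|_{L^2_a}^2$ for $\phi\in L^2_a$. The lower bound is \cite[Proposition 4.1]{GLM}, and the upper bound follows from (C1) and (C2).
\item[(C4)] $\|\cK\phi\|_{L^\infty}\lesssim\|\phi\|_{L^3}$. Indeed $\sigma$ is bounded, and the kernel of the $p_1$ term is at most $C\sum_\pm|p_1-r_\pm(p_0)|^{-1/2}$ for two functions $r_\pm$; see \cite[Section 5.2]{GLM} or \cite[(A.1)]{MX}.
\end{itemize}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:kernel}
We have
\begin{equation}\label{eq:gain}
 a^{-1}\cK\lambda^\nu\lesssim\lambda^{\nu-\min\{\nu/2,\,1/5\}},\qquad0\le\nu\le6/5.
\end{equation}
For $0<\nu\le1$, $\eta>0$ and $\phi\ge0$,
\begin{equation}\label{eq:split}
 a^{-1}\cK\phi\le\lambda^\nu\big(\eta\|\lambda^{-\nu}\phi\|_{L^\infty}+C_{\eta,\nu}\|\phi\|_{L^1_a}\big).
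\end{equation}
\end{lemma}

\subsection{The equation for $1/F$}

The map $\cC$ is locally Lipschitz on bounded functions and $\cC[\ff]=0$. By contraction, mild solutions are unique, and small data give a solution on a fixed time interval, on which $\sup|g|\lesssim\sup|g_\ini|$.

Let $u=1/F$ and
\[
 w=u-1/\ff=-g/F,\qquad w^\parallel=\tilde\gamma+\tilde\beta\omega,\qquad z=w^\perp.
\]
For small solutions $|w|\sim|g|$. Since $\cD u=\cD w=\cD z$, equation \eqref{eq:model} becomes
\begin{equation}\label{eq:w}
 \cT w=-\int_I\sigma\frac{u_0}{u_1u_2u_3}\,\cD w\,dp_2.
\end{equation}
Replacing $u$ by $1/\ff$ in the coefficient defines the linear operator $\sL=\ff^{-1}L\ff$. We write $\sL=a(P-1)$. Then $|P\phi|\lesssim a^{-1}\cK|\phi|$, $P$ fixes $1$ and $\omega$, and $-\int\ff^2\phi\,\sL\phi\,dp\sim\|\phi^\perp\|_{L^2_a}^2$.

If $|w|\le\eps$ everywhere, with $\eps$ small, then
\begin{equation}\label{eq:Tw}
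 |\cT w|+|\cC[F]|\lesssim a|z|+\cK|z|,\qquad|\cT w-\sL w|\lesssim\eps(a|z|+\cK|z|).
\end{equation}
The coefficient of $-w_0$ in \eqref{eq:w} is at least $a/2$, so
\begin{equation}\label{eq:duhamel}
 |w(t,x,p)|\le e^{-at/2}|w_\ini(x-vt,p)|+C\int_0^te^{-a(t-s)/2}\,\cK|w|(s,x-v(t-s),p)\,ds.
\end{equation}
Iterating this inequality gives
\begin{equation}\label{eq:gronwall}
 \|w(t)\|_{L^\infty_pX}\le e^{Ct}\cN_0,\qquad\cN_0:=\|w_\ini\|_{L^\infty_pX}.
\end{equation}

Define
\[
 \cN_X(T)=\sup_{0\le t\le T}\Big(\|w(t)\|_{L^\infty_pX}+\jp t^{1/2}\|\lambda^{-4/5}z(t)\|_{L^\infty_pX}\Big),
\]
and write $\cN_\infty$ when $X$ is the supremum norm. Our a priori hypothesis is
\begin{equation}\tag{H}\label{H}
 F\text{ is a mild solution on }[0,T],\qquad\cN_\infty(T)\le\eps\ll1,\qquad\cN_0<\infty.
\end{equation}
By \eqref{eq:gronwall}, $\cN:=\cN_X(T)$ is then finite. We abbreviate $n(t)=\cN\jp t^{-1/2}$.

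\subsection{Macroscopic coordinates}

Let $M=(1/\ff+w^\parallel)^{-1}$ and $G=F-M=-FMz$. We parametrise $M$ by
\[
 U=(\Theta,E),\qquad\Theta=\frac1{\gamma+\tilde\gamma}-\frac1\gamma,\qquad E=\int\omega(M-\ff)\,dp.
\]
Since $\partial E/\partial\tilde\beta<0$, this is an analytic change of coordinates near $0$. Note that $\Theta$ depends only on $\tilde\gamma$. Denote by $M_V$ the equilibrium with coordinates $V$, so that $M=M_U$. We have
\begin{equation}\label{eq:M}
 M_U=\ff+\Theta+\omega\widetilde M(U;p),\qquad\partial_EM_U=\frac{\omega M_U^2}{\int\omega^2M_U^2dp},
\end{equation}
where $\widetilde M$ is even in $p$ and smooth in $U$, uniformly in $p$. At $U=0$, $\partial_\Theta M_U=\phi_\fr$ and $\partial_EM_U=\phi_\df$. The choice of $b$ in \eqref{eq:basis} gives
\begin{equation}\label{eq:Q}
 \int(1-b\omega)(M-\ff)\,dp=m_0\big(\Theta+Q(U)\big),\qquad Q(0)=0,\quad Q'(0)=0.
\end{equation}
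Since $M$ is even and $v$ is odd, the conservation laws read
\begin{equation}\label{eq:cons}
 \partial_t\int\phi F\,dp+\partial_x\int v\phi\,G\,dp=0,\qquad\phi\in\{\omega,\,1-b\omega\}.
\end{equation}
Under \eqref{H}, the bounds \eqref{eq:gain} and \eqref{eq:Tw} give, for each $p$,
\begin{equation}\label{eq:basic}
 \|z\|_X+\|G\|_X\lesssim\min\{\cN,n\lambda^{4/5}\},\qquad\|\cT w\|_X+\|\cC[F]\|_X\lesssim n\lambda^{-1/5}.
\end{equation}
Integrating in $p$,
\begin{equation}\label{eq:flux}
 \Big\|\int\omega|G|\,dp\Big\|_X\lesssim n,\qquad\Big\|\int|G|\,dp\Big\|_X\lesssim\cN\jp t^{-3/8}.
\end{equation}

\subsection{Increments of the local equilibrium}

For any mild solution $w$ of a transport equation, with $z=w^\perp$,
\begin{equation}\label{eq:char}
\begin{split}
 w^\parallel(t,x,p)-w^\parallel(t-s,x-vs,p)={}&z(t-s,x-vs,p)-z(t,x,p)\\
 &+\int_0^s\cT w(t-s',x-vs',p)\,ds'.
\end{split}
\end{equation}
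The function $w^\parallel$ is even in $p$. Its increments are therefore controlled in both directions $(1,\pm v)$.

\begin{lemma}\label{lem:incr}
Under \eqref{H}, for $0\le s\le t\le T$ and $y\in\R$,
\[
 \|\nabla_yU(t)\|_X\lesssim\jp yn(t),\qquad\|\nabla_y\Theta(t)\|_X\lesssim\jp y^{4/5}n(t),\qquad
 \|U(t)-U(s)\|_X\lesssim\jp{t-s}^{1/2}n(t).
\]
\end{lemma}

\begin{proof}
Since $\|U\|_X\lesssim\cN$, we may assume that $t$ is large, $\jp y\le t^{5/8}$ and $s\ge t/2$. On $[t/2,t]$, the bounds \eqref{eq:basic} hold with $n=n(t)$.

\step{Space increments.} Let $\lambda(p)\ge2$, so that $|v|\gtrsim1$. Two backward characteristics from $(t,x)$ and $(t,x+y)$, with velocities $\pm v$, meet after a time $O(|y|)$. By \eqref{eq:char},
\[
 \|\nabla_y\tilde\gamma(t)+\omega\nabla_y\tilde\beta(t)\|_X\lesssim n\,(\lambda^{4/5}+|y|\lambda^{-1/5}).
\]
The choices $\lambda=2$ and $\lambda=3$ give the first estimate. The choice $\lambda=2\jp y$ then gives the second, since $\omega\jp y\le\jp y^{2/5}$.

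\step{Time increments.} Let $\tau=\jp{t-s}$. Apply $S_r$ to \eqref{eq:cons} with $\phi=\omega$, and use \eqref{eq:flux} and $\|(1-S_r)E\|_X\lesssim rn$. This gives $\|E(t)-E(s)\|_X\lesssim(r+\tau/r)n$, and we take $r=\tau^{1/2}$.

For $\Theta$ we truncate the other conservation law:
\[
 \partial_t\int_{\lambda\le r}(1-b\omega)F\,dp+\partial_x\int_{\lambda\le r}v(1-b\omega)G\,dp=-\int_{\lambda>r}(1-b\omega)\cC[F]\,dp.
\]
By \eqref{eq:basic}, the right-hand side has norm $O(r^{-4/5}n)$, and $\int_{\lambda\le r}|G|\,dp$ has norm $O(r^{1/5}n)$. By \eqref{eq:Q}, $m_0^{-1}\int_{\lambda\le r}(1-b\omega)(M-\ff)\,dp$ equals $\Theta$ plus a function of $U$ with Lipschitz constant $O(\eps+r^{-3/5})$. Applying $S_r$ and using $\|(1-S_r)\Theta\|_X\lesssim r^{4/5}n$, we obtain
\[
 \|\Theta(t)-\Theta(s)\|_X\lesssim(r^{4/5}+\tau r^{-4/5})n+(\eps+r^{-3/5})\|U(t)-U(s)\|_X.
\]
Take $r=r_0\tau^{5/8}$, with $r_0$ a large constant, and absorb the last term.
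\end{proof}

\section{The two macroscopic modes}\label{sec:macro}

We now improve Lemma \ref{lem:incr} at large scales. The main result of this section is the following.

\begin{proposition}\label{prop:blocks}
Under \eqref{H}, for $t\le T$ and $r=2,4,8,\dots$,
\begin{align}
 \|\Delta_r\Theta(t)\|_X&\lesssim r^{4/5}\jp t^{-1/2}\big[\cN_0+(\eps+r^{-1/10})\cN\big],\label{eq:blockTheta}\\
 \|\Delta_rE(t)\|_X&\lesssim e^{-ct/r^2}\cN_0+r\,n(t)\big[r^{-1/10}+\eps r\jp t^{-1/2}+\eps\jp t^{-1/16}\big].\label{eq:blockE}
\end{align}
\end{proposition}

For each mode we derive an exact equation and estimate its remainder at frequency $1/r$. The equations hold in distributions, and pointwise after $\Delta_r$ is applied.

\subsection{The fractional mode}

Let
\[
 A_pf(x)=(1+a^{-1}v\partial_x)^{-1}f(x)=\int_0^\infty e^{-s}f(x-sv/a)\,ds.
\]
This is a contraction in $X$. We have $1-A_p=a^{-1}v\partial_xA_p$ and $A_p+A_{2\pi-p}-2=2a^{-2}v^2\partial_x^2A_pA_{2\pi-p}$. By Bernstein's inequalities, on the range of $\Delta_r$,
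\begin{equation}\label{eq:Ap}
 \|A_p-1\|\lesssim\min\{1,\lambda/r\},\qquad\|A_p+A_{2\pi-p}-2\|\lesssim(\lambda/r)^2,\qquad\|A_p\|\lesssim\min\{1,r/\lambda\}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:blockTheta}]
\underline{The equation.} Set $\cR=\cC[F]+aG$. Since $a\ff_0^2=\int\sigma\ff_0\ff_1\ff_2\ff_3\,dp_2$ and $G=-FMz$,
\begin{equation}\label{eq:R}
 |\cR|\lesssim(a|U|+a|w|+\cK|w|)\,|z|+\cK|z|,\qquad\|\cR\|_X\lesssim n\,a\,(\eps\lambda^{4/5}+\lambda^{7/10}).
\end{equation}
Equation \eqref{eq:model} reads $(\cT+a)F=aM+\cR$, hence $\partial_tA_pF+aF=A_p(aM+\cR)$. Since $\int\cC[F]\,dp=0$,
\[
 \partial_t\int A_pF\,dp=\int(A_p-1)(aM+\cR)\,dp.
\]
Subtract $b$ times the conservation of energy, and use \eqref{eq:M} and \eqref{eq:Q}. This gives
\begin{equation}\label{eq:Theta}
 \partial_t(\Theta+Q+J_1)+\cL\Theta=J_2,\qquad\cL=m_0^{-1}\int a(1-A_p)\,dp,
\end{equation}
where $Q=Q(U)$ and
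\begin{align*}
 m_0J_1&=\int(A_p-1)(M-\ff)\,dp+\int(A_p-b\omega)G\,dp,\\
 m_0J_2&=\int a\omega(A_p-1)\widetilde M\,dp+\int(A_p-1)\cR\,dp+b\,\partial_x\int v\omega G\,dp.
\end{align*}
The initial value of $\Theta+Q+J_1$ is $f_\ini:=m_0^{-1}\int(A_p-b\omega)(F_\ini-\ff)\,dp$.

\step{The remainders.} By Lemma \ref{lem:incr}, $\Delta_r(M-\ff)$ and $\Delta_r\widetilde M$ have norm $O(rn)$, uniformly in $p$. By \eqref{eq:Ap} and \eqref{eq:basic}, the two terms of $\Delta_rJ_1$ have norms $O(r^{2/5}n)$ and $O(r^{1/5}n)$.

In the first term of $J_2$ we symmetrise in $p$. Since $\int a\omega\lambda^2dp<\infty$, it contributes $O(r^{-1}n)$. So does the last term, by \eqref{eq:flux}. For the middle term we use \eqref{eq:R} and
\begin{equation}\label{eq:intmin}
 \int\min\{1,\lambda/r\}\,a\lambda^\nu dp\lesssim r^{\nu-8/5},\qquad3/5<\nu<8/5.
\end{equation}
Altogether,
\begin{equation}\label{eq:J12}
 \|\Delta_rJ_1\|_X\lesssim r^{2/5}n,\qquad\|\Delta_rJ_2\|_X\lesssim(\eps r^{-4/5}+r^{-9/10})n.
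\end{equation}

\step{Duhamel's formula.} The symbol of $\cL$ is
\[
 \mathfrak l(\xi)=m_0^{-1}\int\frac{a\,\xi^2v^2}{a^2+\xi^2v^2}\,dp.
\]
For $|\xi|\le2$ it satisfies $\mathfrak l\sim|\xi|^{8/5}$ and $|\xi^k\mathfrak l^{(k)}|\lesssim_k\mathfrak l$. After rescaling, we see that the kernels of $\Delta_re^{-t\cL}$ and $r^{8/5}\Delta_r\cL e^{-t\cL}$ have $L^1$ norm $O(e^{-ctr^{-8/5}})$. From \eqref{eq:Theta},
\begin{equation}\label{eq:DuhTheta}
\begin{split}
 \Theta(t)={}&e^{-t\cL}\big(f_\ini-Q(t)\big)-J_1(t)\\
 &+\int_0^te^{-(t-s)\cL}\big[\cL\big(Q(s)-Q(t)\big)+\cL J_1(s)+J_2(s)\big]ds.
\end{split}
\end{equation}
Here $\|f_\ini\|_X\lesssim\cN_0$ and $\|Q(t)\|_X\lesssim\eps\cN$, while Lemma \ref{lem:incr} gives $\|Q(s)-Q(t)\|_X\lesssim\eps\jp{t-s}^{1/2}n(t)$. Apply $\Delta_r$, and use \eqref{eq:J12}, \eqref{eq:conv} and $e^{-ctr^{-8/5}}\lesssim r^{4/5}\jp t^{-1/2}$. This proves \eqref{eq:blockTheta}.
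\end{proof}

\subsection{The diffusive mode}

For a small constant $V\in\R^2$, set
\[
 \mathcal B_V(\phi,\psi)=\frac14\int\prod_{j=0}^3M_V(p_j)\,\cD\phi\,\cD\psi\,d\mu.
\]
By (C3), this form is coercive on the odd functions of $L^2_a$. Since $\int\omega^2/a\,dp<\infty$, there is a unique odd $\chi_V\in L^2_a$ such that
\begin{equation}\label{eq:corrector}
 \mathcal B_V(\chi_V,\phi)=\int v\omega M_V^2\,\phi\,dp\qquad\text{for all }\phi\in L^2_a.
\end{equation}
For even $\phi$ both sides vanish. By \eqref{eq:M}, the diffusivity satisfies
\[
 \kappa(V):=\int v\chi_V\,\partial_EM_V\,dp=\frac{\mathcal B_V(\chi_V,\chi_V)}{\int\omega^2M_V^2dp}\sim1.
\]

\begin{lemma}\label{lem:chi}
There is a function $\bar\chi$ such that $|\chi_V|\le\bar\chi$ for all small $V$, and $\int\lambda^{-1/10}\bar\chi\,dp<\infty$.
\end{lemma}

\begin{proof}
The form and the right-hand side of \eqref{eq:corrector} are analytic in $V$, hence so is $\chi_V\in L^2_a$. Summing the moduli of its Taylor terms gives $\chi^\sharp\in L^2_a$ with $|\chi_V|\le\chi^\sharp$ for small $V$. By \eqref{eq:corrector}, $|\chi_V|\le\bar\chi:=Ca^{-1}(\omega+\cK\chi^\sharp)$. The symmetry of $\cK$ and \eqref{eq:gain} give
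\[
 \int\lambda^{-1/10}\bar\chi\,dp\lesssim\int\omega\lambda^{9/10}dp+\int a\lambda^{7/10}\chi^\sharp dp.
\]
This is finite because $\lambda^{7/10}\in L^2_a$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:blockE}]
\underline{The equation.} Fix a constant $V$ with $|V|\lesssim\eps$. Write $\chi=\chi_V$, $\kappa=\kappa(V)$ and $\chi^r=\chi\mathbf 1_{\lambda\le r}$. Testing \eqref{eq:model} with the odd function $\chi^r$ gives
\[
 \partial_t\int\chi^rG\,dp+\partial_x\int v\chi^rF\,dp=\int\chi^r\cC[F]\,dp.
\]
Subtracting the $x$-derivative of this identity from the conservation of energy, we get
\begin{equation}\label{eq:E}
 \partial_t(E+J)-\kappa\partial_x^2E=\partial_xk_1+\partial_x^2k_2,
\end{equation}
where
\begin{gather*}
 J=\int\omega G\,dp-\partial_x\int\chi^rG\,dp,\qquad k_1=-\int v\omega G\,dp-\int\chi^r\cC[F]\,dp,\\
 k_2=\int v\chi^rF\,dp-\kappa E.
\end{gather*}

\step{The remainders.} By (C1) and \eqref{eq:corrector} with $\phi=z$,
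\[
 k_1=\int_{\lambda>r}\chi\,\cC[F]\,dp-\int v\omega(M_V^2-FM)z\,dp-\frac14\int\Big(\prod_jF_j-\prod_jM_V(p_j)\Big)\cD z\,\cD\chi\,d\mu.
\]
At time $s$, hypothesis \eqref{H} gives $|z|\lesssim\eps\min\{1,\lambda^{4/5}\jp s^{-1/2}\}\le\eps\lambda^{1/10}\jp s^{-1/16}$. Also $|F-M_V|+|M-M_V|\lesssim|U-V|+|z|$. Therefore
\begin{equation}\label{eq:k1}
 |k_1|\lesssim\big(r^{-1/10}+|U-V|+\eps\jp s^{-1/16}\big)Z,
\end{equation}
where
\[
 Z=\int\omega\lambda^{1/10}|z|\,dp+\sum_{i,j,k=0}^3\int\bar\chi_i\,\lambda_j^{1/10}|z_k|\,d\mu.
\]
The function $Z$ does not depend on $V$. Since $\lambda_j^{1/10}\lambda_k^{4/5}\le\lambda_j^{9/10}+\lambda_k^{9/10}$, the bounds (C1), \eqref{eq:gain} and Lemma \ref{lem:chi} give $\|Z(s)\|_X\lesssim n(s)$.

For $k_2$ we expand $M_U$ around $V$. By \eqref{eq:M}, its second derivatives are $O(\omega)$. Hence
\begin{equation}\label{eq:k2}
 k_2=\text{const}+\int v\chi^rG\,dp+c_1\Theta+c_2E+k_3,\qquad|k_3|\lesssim|U-V|^2.
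\end{equation}
The constants $c_1,c_2$ satisfy, by Lemma \ref{lem:chi} and the definition of $\kappa$,
\[
 |c_1|\lesssim\int_{\lambda\le r}\bar\chi\,dp\lesssim r^{1/10},\qquad|c_2|\lesssim\int_{\lambda>r}\omega\bar\chi\,dp\lesssim r^{-1/2}.
\]
The integrals of $\chi^rG$ in $J$ and $k_2$ are bounded by $Z_r:=\int_{\lambda\le r}\bar\chi|G|\,dp$. This function is also independent of $V$, and $\|Z_r(s)\|_X\lesssim r^{9/10}n(s)$. At the initial time, $\|Z_r(0)\|_X\lesssim r^{1/10}\cN_0$.

\step{Freezing the equilibrium.} Let $H(\tau)=\Delta_re^{\kappa\tau\partial_x^2}$. From \eqref{eq:E},
\begin{equation}\label{eq:DuhE}
 \Delta_rE(t)=H(t)(E+J)(0)-\Delta_rJ(t)+\int_0^tH(t-s)\big[\partial_xk_1+\partial_x^2(k_2-\kappa J)\big](s)\,ds.
\end{equation}
The kernel of $\partial_x^kH(\tau)$ has mean zero. Uniformly in $V$, it is bounded by
\begin{equation}\label{eq:heat}
 C_kr^{-k}e^{-c\tau/r^2}\,r^{-1}(1+|y|/r)^{-4}.
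\end{equation}
We evaluate \eqref{eq:DuhE} at a point $x$, and choose $V=U(t,x)$. Using the zero mean, we replace $\Theta(s,x-y)$ and $E(s,x-y)$ in \eqref{eq:k2} by their differences with $\Theta(s,x)$ and $E(s,x)$. All the resulting terms have majorants in which $V$ appears only through $|U(s,x-y)-U(t,x)|$, so we can take the $X$ norm in $x$.

Let $d=\jp y+\jp{t-s}^{1/2}$. Lemma \ref{lem:incr}, applied with $X$ and with the supremum norm, gives
\[
 \|U(s,\cdot-y)-U(t,\cdot)\|_X\lesssim d\,n(t),\qquad|U(s,x-y)-U(t,x)|\lesssim\eps d\jp t^{-1/2}.
\]
Against the kernel \eqref{eq:heat}, each factor $d$ or $\jp y$ costs a factor $r$. By \eqref{eq:conv}, the contributions to $\|\Delta_rE(t)\|_X$ are bounded, up to constants, as follows:
\[
\begin{array}{ll}
 \text{initial term:}&e^{-ct/r^2}\cN_0,\\[2pt]
 \text{terms with }J:&n(t),\\[2pt]
 k_1:&r\,n(t)\big(r^{-1/10}+\eps r\jp t^{-1/2}+\eps\jp t^{-1/16}\big),\\[2pt]
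 \text{terms of }k_2\text{ with }G,\Theta,E:&n(t)\big(r^{9/10}+r^{1/10}r^{4/5}+r^{-1/2}r\big),\\[2pt]
 k_3:&\eps r^2\jp t^{-1/2}n(t).
\end{array}
\]
Their sum gives \eqref{eq:blockE}.
\end{proof}

\subsection{Summation over scales}

\begin{corollary}\label{cor:macro}
There is a constant $C_1$ with the following property. For every $\delta>0$ there is $\eps_\delta>0$ such that, if \eqref{H} holds with $\eps\le\eps_\delta$ and $\cN_0\le\eps_\delta\cN$, then for $t\le T$ and $y\in\R$,
\begin{gather}
 \|U(t)\|_X\le\delta\cN,\label{eq:Usmall}\\
 \jp y^{-4/5}\|\nabla_y\Theta(t)\|_X+\jp y^{-1}\|\nabla_yE(t)\|_X\le\big(C_1\jp y^{-1/10}+\delta\big)n(t).\label{eq:improved}
\end{gather}
\end{corollary}

\begin{proof}
Let $\Lambda\ge2$, and choose dyadic numbers $R\sim\Lambda\jp t^{5/8}$ and $R'\sim\Lambda\jp t^{1/2}$. By \eqref{eq:cons} and \eqref{eq:flux},
\begin{equation}\label{eq:low}
 \Big\|S_R\int(1-b\omega)(F(t)-F_\ini)\,dp\Big\|_X+\Big\|S_{R'}\int\omega(F(t)-F_\ini)\,dp\Big\|_X\lesssim\cN/\Lambda.
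\end{equation}
With \eqref{eq:Q} and \eqref{eq:flux}, this gives
\[
 \|S_R\Theta(t)\|_X+\|S_{R'}E(t)\|_X\lesssim\cN_0+(\Lambda^{-1}+\eps+\jp t^{-3/8})\cN.
\]
Also $\|(1-S_1)U(t)\|_X\lesssim n(t)$. Sum \eqref{eq:blockTheta} over $r\le R$ and \eqref{eq:blockE} over $r\le R'$. We obtain
\[
 \|U(t)\|_X\lesssim\Lambda^{-1}\cN+\Lambda^2\big(\cN_0+\eps\cN+\jp t^{-1/20}\cN\big).
\]
Choose $\Lambda$ large, then $t_\delta$ large, then $\eps_\delta$ small. This proves \eqref{eq:Usmall} for $t\ge t_\delta$. For $t\le t_\delta$ it follows from \eqref{eq:gronwall}, after decreasing $\eps_\delta$.

For the increments we use $\|\nabla_y\Delta_rf\|_X\lesssim\min\{1,|y|/r\}\|\Delta_rf\|_X$ and $\|\nabla_yS_Rf\|_X\lesssim|y|R^{-1}\|f\|_X$. Summing \eqref{eq:blockTheta} over all $r$ gives
\[
 \|\nabla_y\Theta(t)\|_X\lesssim\jp y^{7/10}n(t)+\jp y^{4/5}\jp t^{-1/2}(\cN_0+\eps\cN).
\]
Summing \eqref{eq:blockE} over $r\le R\sim\jp t^{1/2}$, and using $\jp t^{-1/16}\log\jp t\lesssim1$, gives
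\[
 \|\nabla_yE(t)\|_X\lesssim\jp y^{9/10}n(t)+\jp y\jp t^{-1/2}\big(\cN_0+\eps\cN+\|E(t)\|_X\big).
\]
Now \eqref{eq:improved} follows from \eqref{eq:Usmall}, applied with a smaller $\delta$.
\end{proof}

\section{The microscopic component}\label{sec:micro}

This section is linear. We write $Y=(t,x)$, and keep the notation $w=\tilde\gamma+\tilde\beta\omega+z$ with $z=w^\perp$.

\begin{proposition}\label{prop:micro}
For every $C_1\ge1$ there is $\delta\in(0,1)$ with the following property. Let $\tau\ge1/\delta$, and let $w$ be a bounded mild solution of $\cT w=\sL w+f$ on $[-\tau,0]\times\R\times I$. Assume that $|z|\le\lambda^{4/5}$, that $|f|\le\delta a\lambda^{4/5}$, and that for all $Y,Y'$, with $d=\jp{Y-Y'}$,
\begin{equation}\label{eq:microhyp}
 d^{-4/5}|\tilde\gamma(Y)-\tilde\gamma(Y')|+d^{-1}|\tilde\beta(Y)-\tilde\beta(Y')|\le C_1d^{-1/10}+\delta.
\end{equation}
Then $|z(0,0,p)|\le\frac18\lambda^{4/5}$ whenever $\lambda\le\delta\tau$.
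\end{proposition}

We first prove the Liouville theorem, and then deduce the proposition by compactness. On the half-plane $\mathbb H=(-\infty,0]\times\R$, define
\[
 W\phi(t,x,p)=\int_0^\infty ae^{-as}\phi(t-s,x-vs,p)\,ds.
\]
A solution of $w=WPw$ is a mild solution of $\cT w=\sL w$ on $\mathbb H$.

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:liouville}
Let $w=WPw$ on $\mathbb H\times I$, with $w$ continuous in $Y$ for each $p$. Assume that $|z|\lesssim\lambda^{4/5}$ and $|w^\parallel(Y,p)-w^\parallel(Y',p)|\lesssim\jp{Y-Y'}^{9/10}$. Then $w$ is independent of $Y$, and $z=0$.
\end{lemma}

\begin{proof}
Let $\mathscr S$ be the space of solutions of $\phi=WP\phi$ which are continuous in $Y$ and satisfy $|\phi|\lesssim\lambda^{4/5}$. Three applications of \eqref{eq:gain} show that $|\phi|\lesssim\lambda^{1/5}$ for $\phi\in\mathscr S$. For $h\in[0,1]\times[-1,1]$, put $\nabla^h\phi(Y)=\phi(Y-h)-\phi(Y)$. Then $\nabla^hw\in\mathscr S$, and $\nabla^h$ preserves $\mathscr S$.

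For $R\ge1$ define
\[
 \mathsf A_R(\phi)=\sup_{\Sigma,p}\lambda^{-1/5}\|\phi(\cdot,p)\|_{L^2(\Sigma)},\qquad
 \mathsf B_R(\phi)=\sup_\Sigma\|\phi\|_{L^2(\Sigma;L^2_a)},
\]
where $\Sigma$ runs over the axis-parallel squares of side $R$ in $\mathbb H$. We prove three inequalities for $\phi\in\mathscr S$, with constants independent of $R$, $h$ and $\phi$.

\step{Control of the edges.} The operator $W$ is an average of backward translations. By Minkowski's inequality and \eqref{eq:split}, $\mathsf A_R(\phi)\le C\eta\,\mathsf A_R(\phi)+C_\eta\mathsf B_R(\phi)$. Hence $\mathsf A_R(\phi)\lesssim\mathsf B_R(\phi)$.

\step{Caccioppoli's inequality.} Let $\zeta\ge0$ be equal to $1$ on $\Sigma$ and supported in the concentric square of side $3R$, with $|\nabla\zeta|\lesssim1/R$. Multiply $\cT(\phi^2)=2\phi\,\sL\phi$ by $\ff^2\zeta$, and integrate over $t\le0$, $x$ and $p$. The boundary term at $t=0$ has a favourable sign. By (C3), and since $\int\lambda^{2/5}dp<\infty$,
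\[
 \mathsf B_R(\phi^\perp)\lesssim R^{-1/2}\mathsf A_R(\phi).
\]

\step{Poincar\'e's inequality.} For $p\in[\pi/3,\pi/2]$, the points $Y$ and $Y-h$ are joined in $\mathbb H$ by two segments of bounded length, with directions $(1,\pm v)$. Apply \eqref{eq:char} on both segments, with $\cT\phi=\sL\phi^\perp$. Take the $L^2(\Sigma)$ norm, square, and integrate over these $p$. The functions $1$ and $\omega$ are linearly independent on this interval, and $\|\sL\phi^\perp\|_{L^2_p}\lesssim\|\phi^\perp\|_{L^2_a}$ by the Cauchy-Schwarz inequality and (C3). We obtain $\mathsf B_R(\nabla^h\phi^\parallel)\lesssim\mathsf B_R(\phi^\perp)$, and so
\[
 \mathsf B_R(\nabla^h\phi)\lesssim\mathsf B_R(\phi^\perp).
\]

\step{Conclusion.} The three inequalities give $\mathsf A_R(\nabla^h\phi)\lesssim R^{-1/2}\mathsf A_R(\phi)$. Since $\mathsf A_R(\phi)=O(R)$, we have $\mathsf A_R(\nabla^{h_1}\nabla^{h_2}\nabla^{h_3}\phi)=O(R^{-1/2})$. But $\mathsf A_R$ is nondecreasing in $R$. Thus all fourth differences of $w$ vanish, and each $w(\cdot,p)$ is a polynomial. Its growth is sublinear, so it is constant. Then $w\in\mathscr S$ and $w=Pw$. By (C3), $z=0$ almost everywhere, and $z=Pz$ gives $z=0$ everywhere.
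\end{proof}

\subsection{Proof of Proposition \ref{prop:micro}}

Subtracting a constant element of $\operatorname{span}\{1,\omega\}$, we may assume that $w^\parallel(0,0,\cdot)=0$.

\step{The edges.} Since $Pw=w^\parallel+Pz$, Duhamel's formula gives
\[
 z(0,0,p)=e^{-a\tau}w(-\tau,-v\tau,p)+\int_0^\tau ae^{-as}\big(w^\parallel+Pz+f/a\big)(-s,-vs,p)\,ds.
\]
By \eqref{eq:microhyp}, $|w^\parallel(-s,-vs,p)|\lesssim C_1\jp s^{7/10}+\delta\jp s^{4/5}+C_1\omega\jp s$. By \eqref{eq:gain}, $|Pz|\lesssim\lambda^{3/5}$. Therefore
\[
 \lambda^{-4/5}|z(0,0,p)|\lesssim C_1(1+a\tau)e^{-a\tau}+C_1\lambda^{-1/10}+\delta.
\]
If $\lambda\le\delta\tau$, then $a\tau\gtrsim1/\delta$. So there is $\Lambda=\Lambda(C_1)$ such that, for all small $\delta$, the conclusion holds when $\Lambda\le\lambda\le\delta\tau$.

\step{The bulk.} Suppose that the conclusion fails for solutions $w_k$ with $\delta_k\to0$, at points $p_k$ with $\lambda(p_k)\le\Lambda$. Then $\tau_k\to\infty$. Extend $w_k$ by zero to $\mathbb H\times I$. We have $|w_k|\lesssim\lambda+|Y|$, with constants depending on $C_1$. By \eqref{eq:gain}, $W$ and $P$ preserve this bound up to constants.

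Call a sequence \emph{negligible} if it satisfies this bound uniformly and tends to zero uniformly on compact subsets of $\mathbb H\times I$. The operator $W$ preserves negligible sequences. Moreover:
\begin{equation}\label{eq:Pneg}
\begin{gathered}
 \text{if $|\phi_k|\lesssim\lambda+|Y|$, and $\phi_k(\cdot,p)\to0$ locally uniformly for each $p$,}\\
 \text{then $P\phi_k$ is negligible.}
\end{gathered}
\end{equation}
To see this, apply \eqref{eq:split} with $\nu=1$ to $|\phi_k(Y_k,\cdot)|$ for a bounded sequence $Y_k$. The $L^1_a$ norm tends to zero by dominated convergence, because $\lambda\in L^1_a$.

By Duhamel's formula, $w_k-WPw_k$ is negligible. Hence so is $w_k-WPWPw_k$. Along a subsequence, $w_k/(\lambda+|Y|)$ converges weak-$*$ in $L^\infty(\mathbb H\times I)$.

Fix $p$. By (C4), $P$ has an integral kernel. Since $v'\ne0$ on $I$, the map $(s,p')\mapsto(s,v(p')s)$ is a diffeomorphism of $(0,\infty)\times I$ onto its image. It follows that
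\[
 PWP\phi(Y,p)=\iint\mathsf k_p(Y',q)\,\phi(Y-Y',q)\,dY'dq,\qquad(\lambda(q)+|Y'|)\,\mathsf k_p\in L^1.
\]
Translations are continuous in this weighted $L^1$ space. Thus $PWPw_k(\cdot,p)$ converges locally uniformly to a continuous function. Applying $W$, we see that $w_k(\cdot,p)$ converges locally uniformly to a continuous function $w_\infty(\cdot,p)$, for every $p$.

By dominated convergence, $w_\infty=WPw_\infty$, $|w_\infty^\perp|\le\lambda^{4/5}$, $w_\infty^\parallel(0,0,\cdot)=0$, and $w_\infty$ satisfies \eqref{eq:microhyp} with $\delta=0$. Lemma \ref{lem:liouville} gives $w_\infty=0$. By \eqref{eq:Pneg}, $WPw_k$ is negligible, and hence so is $w_k$. This contradicts $|w_k(0,0,p_k)|>1/8$. \qed

\section{Nonlinear stability}\label{sec:stab}

The preceding two sections combine into an a priori estimate.

\begin{proposition}\label{prop:apriori}
There exist $\eps_1,C_*>0$, independent of $X$ and $T$, such that \eqref{H} with $\eps=\eps_1$ implies $\cN\le C_*\cN_0$.
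\end{proposition}

\begin{proof}
Suppose that $\cN>0$ and $\cN_0\le\eps_1\cN$. We show that $\cN\le\cN/2$ if $\eps_1$ is small enough. This contradiction proves the proposition with $C_*=1/\eps_1$. Below, we first choose $\delta$, then a large time $t_1$, and finally $\eps_1$.

\step{The bound on $z$.} Let $t_1\le t\le T$, let $\rho\in\Psi$, and let $|\psi|\le1$. On $-t/2\le s\le0$, define
\[
 w^\sharp(s,x,p)=\frac1{2n(t)}\int w(t+s,x+y,p)\,\psi(y)\,d\rho(y).
\]
On this interval $n(t+s)\le2n(t)$, so $|(w^\sharp)^\perp|\le\lambda^{4/5}$. By \eqref{eq:Tw} and \eqref{eq:gain}, $\cT w^\sharp=\sL w^\sharp+f$ with $|f|\lesssim\eps_1a\lambda^{4/5}$.

Recall that $\tilde\gamma$ is a Lipschitz function of $\Theta$, and $\tilde\beta$ a Lipschitz function of $U$. The time increments in Lemma \ref{lem:incr} and the space increments \eqref{eq:improved} therefore show that $w^\sharp$ satisfies \eqref{eq:microhyp}. Here $C_1$ is a fixed constant, and $\delta$ is as small as we wish if $\eps_1$ is small. Take the $\delta$ that Proposition \ref{prop:micro} associates with $C_1$, and $t_1\ge2/\delta$. Choosing $\psi=\operatorname{sign}z(t,\cdot,p)$ and taking the supremum over $\rho$, we obtain
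\[
 \|z(t,\cdot,p)\|_X\le\tfrac14\,n(t)\lambda^{4/5}\qquad\text{if }\lambda\le\delta t/2.
\]
If $\lambda>\delta t/2$, then $\|z(t,\cdot,p)\|_X\lesssim\cN\le\cN(\delta t/2)^{-4/5}\lambda^{4/5}$. So the same bound holds for these $p$ once $t_1$ is large.

\step{The bound on $w$.} By \eqref{eq:basic}, $\|z(s)\|_X\lesssim\cN\lambda^{2/5}\jp s^{-1/4}$. By \eqref{eq:gain},
\[
 \big\|\cK|w|(s)\big\|_X\lesssim a\|U(s)\|_X+a\,\cN\lambda^{1/5}\jp s^{-1/4}.
\]
Inserting this in \eqref{eq:duhamel} gives
\begin{align*}
 \|w(t,\cdot,p)\|_X&\lesssim\cN_0+\sup_{s\le t}\|U(s)\|_X+\cN\lambda^{1/5}\min\{t^{-1/4},\,t^{3/4}/\lambda\}\\
 &\le\cN_0+\sup_{s\le t}\|U(s)\|_X+\cN t^{-1/20}.
\end{align*}
By \eqref{eq:Usmall}, $\|w(t)\|_{L^\infty_pX}\le\cN/4$ for $t\ge t_1$, if $t_1$ is large and $\eps_1$ is small.

Finally, \eqref{eq:gronwall} gives $\cN_X(\min\{t_1,T\})\le C(t_1)\cN_0\le\cN/2$ for small $\eps_1$. Altogether $\cN\le\cN/2$.
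\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first claim that, for a small $\eps_2>0$, every mild solution on $[0,T]$ with $\sup|w|\le\eps_2$ satisfies $\cN_\infty(T)\le\eps_1$. This is clear for $T\le1$. Assume that it holds on intervals of length at most $T$, and consider such a solution on $[0,T']$ with $T'\le2T$. For $t\le T'$, apply the claim and Proposition \ref{prop:apriori} to its restriction to $[t/2,t]$. This gives
\[
 \|\lambda^{-4/5}z(t)\|_{L^\infty_{x,p}}\le C_*\eps_2\jp{t/2}^{-1/2}.
\]
Hence $\cN_\infty(T')\le(1+2C_*)\eps_2\le\eps_1$, and the claim follows by induction.

By Proposition \ref{prop:apriori}, a solution with $\sup|w|\le\eps_2$ on $[0,T]$ actually satisfies $\sup|w|\le C_*\sup|w_\ini|$ there. If $\eps_0$ is small, the local theory extends it by a fixed amount of time, keeping $\sup|w|\le\eps_2$. The solution is therefore global, and \eqref{H} holds for every $T$.

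Proposition \ref{prop:apriori} now gives $\cN_X(T)\le C_*\cN_0$ for every admissible $X$ and every $T$. Since $|w|\sim|g|$, $|F-M|\sim|z|$ and $\lambda^{-4/5}=\omega^{4/3}$, this is the first estimate in $X$. The second is Lemma \ref{lem:incr}.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

In this section $F$ is the global solution of Theorem \ref{thm:main}. All the preceding estimates hold with $\cN\lesssim\cN_0$.

\subsection{Decay estimates}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
\underline{Item (i).} Since $z$ is bounded and $|z|\lesssim\lambda^{4/5}\jp t^{-1/2}$, we have $\omega^\alpha z\to0$ uniformly. It remains to show that $U$ converges uniformly.

In the first case, take $\|f\|_X=\sup_xR^{-1}\int_x^{x+R}|f|$. By Theorem \ref{thm:main} and Lemma \ref{lem:incr},
\[
 \|U(t)\|_{L^\infty}\lesssim\|g_\ini\|_{L^\infty_pX}+\jp R\jp t^{-1/2}.
\]
Let $t\to\infty$ and then $R\to\infty$.

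In the periodic case, the solution is periodic, and the oscillation of $U(t,\cdot)$ tends to zero by Lemma \ref{lem:incr}. By \eqref{eq:Q}, \eqref{eq:cons} and \eqref{eq:flux}, the means of $\Theta+Q(U)$ and $E$ converge to the values fixed by the data. The map $U\mapsto(\Theta+Q(U),E)$ is invertible near $0$, so $M\to\ff_\infty$ uniformly.

\step{Item (ii).} Let $B$ be the sum of the two norms of $g_\ini$, and let $\varrho=\min\{\frac1{2q},\frac35(\alpha+\nu)\}$. By Lemma \ref{lem:incr},
\[
 \|(1-S_1)U\|_{L^\infty}+\|\partial_xS_1U\|_{L^q}\lesssim B\jp t^{-1/2},\qquad\|S_1U\|_{L^q}\lesssim B.
\]
The inequality $\|f\|_{L^\infty}\lesssim\|f\|_{L^q}^{1-1/q}\|f'\|_{L^q}^{1/q}$ then gives
\begin{equation}\label{eq:Udecay}
 \|U(t)\|_{L^\infty}\lesssim B\jp t^{-1/(2q)}.
\end{equation}
Hence $|w|\lesssim B\lambda^{4/5}\jp t^{-\varrho}$.

The first term of \eqref{eq:duhamel} is at most $CB\omega^\nu e^{-at/2}\lesssim B\omega^{-\alpha}\jp t^{-\varrho}$. By \eqref{eq:duhamel}, \eqref{eq:gain} and \eqref{eq:conv}, a bound $|w|\lesssim B\lambda^k\jp t^{-\varrho}$ with $0<k\le4/5$ improves to
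\[
 |w|\lesssim B\big(\omega^{-\alpha}+\lambda^{k-\min\{k/2,1/5\}}\big)\jp t^{-\varrho}.
\]
After finitely many steps we reach $|w|\lesssim B\omega^{-\alpha}\jp t^{-\varrho}$.
\end{proof}

\subsection{The asymptotic profile}

By \cite[Lemma A.2]{MX}, $a/\omega^{5/3}$ tends to a limit $a_0>0$ at both edges. The substitution $\omega=|\xi|^{3/5}y$ and dominated convergence give $\mathfrak l(\xi)/|\xi|^{8/5}\to c_\fr$ as $\xi\to0$. The constants in Theorem \ref{thm:profile} are
\begin{equation}\label{eq:constants}
 c_\fr=\frac4{m_0}\int_0^\infty\frac{a_0y^{5/3}}{1+4a_0^2y^{10/3}}\,dy,\qquad c_\df=\kappa(0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
We take $X=L^1$, and allow constants to depend on the data. By \eqref{eq:Udecay}, and by Theorem \ref{thm:decay} with $q=1$, $\nu=0$ and $\alpha=1/6$,
\begin{equation}\label{eq:pointdecay}
 \|U(t)\|_{L^\infty}+\big\||U(t)|^2\big\|_{L^1}\lesssim\jp t^{-1/2},\qquad|w|\lesssim(\lambda/\jp t)^{1/10}.
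\end{equation}
With \eqref{eq:flux}, this gives $\|F-\ff-\Theta\phi_\fr-E\phi_\df\|_{L^1_{x,p}}\lesssim\jp t^{-3/8}$. It remains to prove that
\[
 \|\Theta(t)-\mathsf m\Gamma_\fr(t)\|_{L^1}+\|E(t)-\mathsf e\Gamma_\df(t)\|_{L^1}\to0.
\]
We use the following elementary fact. If $f\in L^1$, if $k$ stays bounded in $W^{1,1}$, and if $k_r=r^{-1}k(\cdot/r)$, then $\|k_r*f-k_r\int f\|_{L^1}\to0$ as $r\to\infty$.

Fix $\Lambda\ge2$. Choose dyadic numbers $R_\pm\sim\Lambda^{\pm1}t^{5/8}$ for $\Theta$, and $R_\pm\sim\Lambda^{\pm1}t^{1/2}$ for $E$.

\step{High and low frequencies.} By Lemma \ref{lem:incr}, the images of $\Theta$ and $E$ under $1-S_{R_-}$ have norm $O(\Lambda^{-4/5})$. The same is true of the two profiles, which belong to $W^{1,1}$ at time $1$.

By \eqref{eq:low}, \eqref{eq:Q}, \eqref{eq:flux} and \eqref{eq:pointdecay}, the functions $S_{R_+}\Theta$ and $S_{R_+}E$ differ from $\mathsf m\varphi_{R_+}$ and $\mathsf e\varphi_{R_+}$ by $O(\Lambda^{-1})+o(1)$ in $L^1$. The same is true of $\mathsf mS_{R_+}\Gamma_\fr$ and $\mathsf eS_{R_+}\Gamma_\df$, because both profiles have a finite first moment.

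There remain $O(\log\Lambda)$ blocks with $R_-<r\le R_+$. We show that, for fixed $\Lambda$, each of them contributes $o(1)$.

\step{Intermediate frequencies for $\Theta$.} Here $r\sim_\Lambda t^{5/8}$. By \eqref{eq:R} and \eqref{eq:pointdecay},
\[
 \|\cR(s)\|_{L^1}\lesssim a\lambda^{9/10}\jp s^{-3/5}+a\lambda^{7/10}\jp s^{-1/2}.
\]
By \eqref{eq:intmin}, the second bound in \eqref{eq:J12} improves to
\[
 \|\Delta_rJ_2(s)\|_{L^1}\lesssim r^{-7/10}\jp s^{-3/5}+r^{-9/10}\jp s^{-1/2}.
\]
Its integral over $[0,t]$ is $O_\Lambda(t^{-3/80})$. Also $\|Q(s)\|_{L^1}\lesssim\jp s^{-1/2}$ and $\|\Delta_rJ_1(s)\|_{L^1}\lesssim r^{2/5}\jp s^{-1/2}$. Thus \eqref{eq:DuhTheta} gives $\Delta_r\Theta(t)=\Delta_re^{-t\cL}f_\ini+o(1)$ in $L^1$.

We have $\int f_\ini\,dx=\mathsf m$. On $1\le|\xi|\le4$, the difference $t\,\mathfrak l(\xi/r)-c_\fr t|\xi/r|^{8/5}$ tends to zero uniformly and is bounded in $C^3$. It therefore tends to zero in $C^2$. Hence $\Delta_re^{-t\cL}f_\ini=\mathsf m\Delta_r\Gamma_\fr(t)+o(1)$ in $L^1$.

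\step{Intermediate frequencies for $E$.} Here $r\sim_\Lambda t^{1/2}$, and we use \eqref{eq:DuhE} with $V=0$. By \eqref{eq:k1}, \eqref{eq:k2} and \eqref{eq:pointdecay},
\[
 \|k_1(s)\|_{L^1}\lesssim(r^{-1/10}+\jp s^{-1/16})\jp s^{-1/2},\qquad\|k_3(s)\|_{L^1}\lesssim\jp s^{-1/2}.
\]
These terms contribute $o(1)$. As in the proof of \eqref{eq:blockE}, the remaining terms other than the initial one contribute $O(r^{9/10}t^{-1/2})$. The initial term is $H(t)\int\omega(F_\ini-\ff)\,dp+O(r^{-9/10})$, which equals $\mathsf e\Delta_r\Gamma_\df(t)+o(1)$.

Letting $t\to\infty$ and then $\Lambda\to\infty$ completes the proof.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
For $q=1$ and $\nu=0$, neither exponent in Theorem \ref{thm:decay}(ii) can be improved.

Suppose that $\mathsf e\ne0$. Integrate the profile over $|x|\le t^{1/2}$ and $p\in[\pi/2,\pi]$. The diffusive term gives a nonzero constant, and the fractional term gives $O(t^{-1/8})$. Hence $\|\omega^\alpha g(t)\|_{L^\infty_{x,p}}\gtrsim t^{-1/2}$ for every $\alpha$ and all large $t$.

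Next, $|\cT g|\lesssim a$. So $g$ changes by $O(1/\Lambda)$ along the characteristics with $\lambda=\Lambda t$, up to time $t$. If $\liminf_{p\to0}\sup_x|g_\ini(x,p)|>0$, a large fixed $\Lambda$ gives $\|\omega^\alpha g(t)\|_{L^\infty_{x,p}}\gtrsim t^{-3\alpha/5}$ for large $t$. In particular, the unweighted norm need not decay, and the weight $\omega^{5/6}$ is needed for the rate $t^{-1/2}$.
\end{remark}

\appendix

\section{Weighted estimates for the collision kernel}

We prove Lemma \ref{lem:kernel}.

\step{Identities on the resonant set.} Let $D=(p_2-p_0)/4$, $S=(p_2+p_0)/4$ and $\mathsf t=|\tan D|$. Then
\begin{gather*}
 \omega_0\omega_2=\cos^2D-\cos^2S,\qquad\omega_0+\omega_2=2\sin S\cos D,\qquad\omega_2-\omega_0=2\cos S\sin D,\\
 F_+=4\cos^2S\cos^2D+4\omega_0\omega_2.
\end{gather*}
By \eqref{eq:param}, $\omega_1$ and $\omega_3$ are the numbers $|\sin(\vartheta\pm D)|$, where $\sin\vartheta=\mathsf t\cos S$. Their product is $|\sin^2\vartheta-\sin^2D|$, and $\omega_1-\omega_3=\omega_2-\omega_0$. Hence
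\[
 \omega_1\omega_3=\mathsf t^2\omega_0\omega_2,\qquad\omega_1+\omega_3=\mathsf t\sqrt{F_+},\qquad\mathsf t\le\frac1{\cos D}\le\frac2{\omega_0+\omega_2}.
\]
The first identity also appears in \cite[Appendix A]{GLM}. Since $4\omega_0\omega_2\le F_+\le8$, we deduce
\begin{equation}\label{eq:sigma}
 \sigma=\frac{(\mathsf t\omega_0\omega_2)^2}{\sqrt{F_+}}\le\frac{2(\omega_0\omega_2)^{3/2}}{(\omega_0+\omega_2)^2},\qquad
 \omega_1\ge\frac{\omega_1\omega_3}{\omega_1+\omega_3}=\frac{\mathsf t\omega_0\omega_2}{\sqrt{F_+}}.
\end{equation}

\step{Proof of \eqref{eq:gain}.} We claim that $\cK\omega^{-s}\lesssim\omega^{2-s}$ for $2/3\le s\le2$. By \eqref{eq:sigma},
\[
 \int\sigma\omega_2^{-s}dp_2\lesssim\omega_0^{3/2}\int_0^\infty\frac{y^{3/2-s}}{(\omega_0+y)^2}\,dy\lesssim\omega_0^{2-s}.
\]
The term with $\omega_3$ is equal to this one, by (C1). For the term with $\omega_1$ we split the integral. Where $\omega_2\ge2\omega_0$, we have $\omega_1\ge\omega_2-\omega_0\ge\omega_2/2$, and the same bound applies. The set where $\omega_2<2\omega_0$ has measure $O(\omega_0)$. On it, \eqref{eq:sigma} and $\mathsf t\omega_0\le2$ give
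\[
 \sigma\omega_1^{-s}\le(\mathsf t\omega_0\omega_2)^{2-s}F_+^{(s-1)/2}\lesssim\omega_2^{2-s}\big(1+(\omega_0\omega_2)^{(s-1)/2}\big).
\]
Its contribution is $O(\omega_0^{3-s}+\omega_0^2)$, which proves the claim.

With $s=5\nu/3$, the claim is \eqref{eq:gain} for $2/5\le\nu\le6/5$. The range $0\le\nu\le2/5$ follows from (C2) and H\"older's inequality.

\step{Proof of \eqref{eq:split}.} Let $B=\|\lambda^{-\nu}\phi\|_{L^\infty}$. By \eqref{eq:gain}, the bound holds at all points with $\lambda\ge\Lambda$, if $\Lambda=\Lambda(\eta,\nu)$ is large. At the other points $a^{-1}\lesssim\Lambda$, and we split $\phi$ at a level $\Lambda'$. By \eqref{eq:gain},
\[
 \cK(\phi\mathbf 1_{\lambda>\Lambda'})\le B\,(\Lambda')^{\nu-6/5}\cK\lambda^{6/5}\lesssim B\,(\Lambda')^{\nu-6/5},
\]
which is as small a multiple of $B$ as we wish when $\Lambda'$ is large. By (C4),
\[
 \cK(\phi\mathbf 1_{\lambda\le\Lambda'})\lesssim\|\phi\mathbf 1_{\lambda\le\Lambda'}\|_{L^3}\le C_{\Lambda'}B^{2/3}\|\phi\|_{L^1_a}^{1/3}.
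\]
Young's inequality completes the proof. \qed

\end{document}
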